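\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ed}{\mathrm{end}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\DBG}{\mathrm{DBG}}
\newcommand{\PQLS}{\mathrm{pQLS}}
\newcommand{\lon}{w_\circ}
\newcommand{\lons}{w_\circ(S)}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\sil}{\ell^{\frac{\infty}{2}}}
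\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Path Formula via Wall-crossing]{The Path Formula for Symmetric and Nonsymmetric Macdonald Polynomials via Wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the formula of Lenart, Naito, Nomoto, and Sagaki which expresses the symmetric and nonsymmetric Macdonald polynomials of arbitrary type in terms of pseudo-quantum Lakshmibai-Seshadri paths. We show that the sums over final portions of these paths satisfy two-term relations under Demazure-Lusztig operators, which force the full sum to be an eigenfunction of the Cherednik operators. The proof does not use the Ram-Yip formula, intertwiners, or the duality theorem for double affine Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

The nonsymmetric Macdonald polynomials $E_\mu(q,t)$, indexed by the weights $\mu$ of a simple Lie algebra, are the joint eigenfunctions of the Cherednik operators. Their Hecke symmetrizations are the symmetric Macdonald polynomials $P_\lambda(q,t)$, indexed by dominant weights; see \cite{C,M}. These descriptions do not display the coefficients, so one looks for combinatorial formulas for them.

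In type $A$, such a formula for $E_\mu(q,t)$ was found by Haglund, Haiman, and Loehr \cite{HHL}. In arbitrary type, Ram and Yip \cite{RY} obtained formulas as sums over alcove walks; see \cite{OS,CGR} for the Koornwinder case. Lenart, Naito, Nomoto, and Sagaki \cite[Theorem~2.3.1]{LNNS} then gave formulas in terms of pseudo-quantum Lakshmibai-Seshadri (LS) paths, whose changes of direction are governed by the double Bruhat graph.

The proof in \cite{LNNS}, which is the only one we know of, has several stages. It starts from the Ram-Yip formula, obtained by expanding a product of intertwiners; these come in turn from the duality theorem for the double affine Hecke algebra. It then takes from \cite{NNS} a special reduced expression in the dual extended affine Weyl group. Finally, it constructs a bijection from the associated alcove walks to the path model, and matches the statistics by induction on the number of folds.

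In this paper we prove the same result (Theorem~\ref{thm:main} below) without any of these stages, by checking that the path sum is an eigenfunction. From Macdonald theory we take only the two descriptions in the first paragraph; see Proposition~\ref{pro:input}. We build the paths backward in time, and index the partial sums by the affine Weyl group. The two kinds of edge weights in the double Bruhat graph then merge into a single geometric series, which runs over the positive affine roots with a given finite part. As a result, the main step (Lemma~\ref{lem:cross}) comes down to the fact that a simple reflection $s_i$ permutes the positive roots other than $\alpha_i$.

Several ingredients come from earlier work. Encoding label-increasing paths by ordered products of operators goes back to Brenti, Fomin, and Postnikov \cite{BFP}, and Lenart and Postnikov \cite{LP} combined such operators with multiplication by fractional weights. For $i\ne0$, our operators $T_i^+$ are, up to normalization, the twisted left Demazure-Lusztig operators of Koncki and Weber \cite{KW}; related truncated operators appear in \cite{SSV}. The relations we propagate are modeled on the left recursion in \cite{KW}, on the exchange relations of Kasatani and Takeyama \cite{KT}, and on Lusztig's periodic module \cite{Lu}. Moving a fractional slope across one wall at a time is familiar from the theory of stable envelopes \cite{OkS,SZZ}. In type $A$, Borodin and Wheeler \cite{BW} also proved a combinatorial formula by checking the eigenvalue equations, using vertex models.

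In Section~\ref{sec:statement} we state the formula, and in Section~\ref{sec:proof} we prove it. The pseudo-crystal structure of \cite[\S4]{LNNS} is independent of the formula, and is not discussed here.

\section{The path formula for Macdonald polynomials}\label{sec:statement}

\subsection{Pseudo-quantum LS pairs}

Let $\Delta=\Delta^+\sqcup\Delta^-$ be the root system of a finite-dimensional complex simple Lie algebra, with simple roots $\alpha_i$, $i\in I$, weight lattice $P$, and coroot lattice $Q^\vee$. We write $\rho$ for the half sum of the positive roots. The Weyl group $W=\langle s_i\mid i\in I\rangle$ has length function $\ell$ and longest element $\lon$.

Throughout, we fix a dominant weight $\lambda$ and a weight $\mu\in W\lambda$. The stabilizer of $\lambda$ is the parabolic subgroup $W_S$, where $S:=\{i\in I\mid\pair{\lambda}{\alpha_i^\vee}=0\}$. Let $\lons$ be its longest element, $W^S$ the set of shortest representatives for $W/W_S$, and $v(\mu)\in W^S$ the element taking $\lambda$ to $\mu$. We choose any reduced expression $\lon=s_{i_1}\cdots s_{i_N}$ such that
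\[
v(\mu)=s_{i_{K+1}}\cdots s_{i_M},\qquad \lons=s_{i_{M+1}}\cdots s_{i_N}
\]
for some $0\le K\le M\le N$. We set $u_j:=s_{i_{j+1}}\cdots s_{i_N}$ for $0\le j\le N$, and $\beta_j:=u_j^{-1}\alpha_{i_j}$ for $1\le j\le N$. Thus
\begin{equation}\label{eq:u}
u_0=\lon,\qquad u_K=v(\mu)\lons,\qquad u_M=\lons,\qquad u_{j-1}=s_{i_j}u_j=u_js_{\beta_j}.
\end{equation}
We order $\Delta^+$ by $\beta_1\succ\cdots\succ\beta_N$. Note that
\[
\{\beta_1,\dots,\beta_M\}=\{\beta\in\Delta\mid\pair{\lambda}{\beta^\vee}>0\},\qquad
\{\beta_{K+1},\dots,\beta_M\}=\lons\bigl(\Delta^+\cap v(\mu)^{-1}\Delta^-\bigr).
\]

\begin{defi}[\cite{LNNS}]
The \emph{double Bruhat graph} $\DBG$ has an edge $w\xleftarrow{\beta}ws_\beta$ for each $w\in W$ and $\beta\in\Delta^+$. It is a \emph{Bruhat edge} if $\ell(w)>\ell(ws_\beta)$, that is, if $w\beta\in\Delta^-$, and a \emph{quantum edge} otherwise. For a rational number $0\le b<1$ with $b\pair{\lambda}{\beta^\vee}\in\BZ$, we set
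\begin{equation}\label{eq:deg}
\deg_{b\lambda}\bigl(w\xleftarrow{\beta}ws_\beta\bigr):=
\begin{cases}
\kappa/(1-z)&\text{if }w\beta\in\Delta^-,\\
\kappa z/(1-z)&\text{if }w\beta\in\Delta^+,
\end{cases}
\end{equation}
where $\kappa:=t^{-\half}(1-t)$ and $z:=q^{(1-b)\pair{\lambda}{\beta^\vee}}t^{\pair{\rho}{\beta^\vee}}$.
\end{defi}

\begin{defi}[\cite{LNNS}]\label{def:pair}
For $w\in W$, the set $w(\PQLS^\mu(\lambda))$ consists of the pairs
\[
\teta=\Bigl(\bigl(w_{p,0}\xleftarrow{\beta_{p,1}}\cdots\xleftarrow{\beta_{p,r_p}}w_{p,r_p}\bigr)_{p=0,\dots,s-1};\ \sigma_0,\dots,\sigma_s\Bigr)
\]
of a sequence of paths in $\DBG$ and a sequence $0=\sigma_0<\cdots<\sigma_s=1$ of rational numbers, such that
\begin{enumerate}
\item[(i)] $\beta_{p,1}\succ\cdots\succ\beta_{p,r_p}$ belong to $\{\beta_1,\dots,\beta_M\}$, and to $\{\beta_{K+1},\dots,\beta_M\}$ if $p=0$;
\item[(ii)] $\sigma_p\pair{\lambda}{\beta_{p,m}^\vee}\in\BZ$ for all $p$ and $m$;
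\item[(iii)] $r_p\ge1$ and $w_{p,0}=w_{p-1,r_{p-1}}$ for $p\ge1$;
\item[(iv)] $w_{0,0}=wv(\mu)\lons$.
\end{enumerate}
When $w$ is the identity $e$, we write $\PQLS^\mu(\lambda)$. We set $\ed(\teta):=w_{s-1,r_{s-1}}$, and
\[
\wt(\teta):=\sum_{p=0}^{s-1}(\sigma_{p+1}-\sigma_p)\,w_{p,r_p}\lambda,\qquad
\mathcal{R}(\teta):=\prod_{p=0}^{s-1}\prod_{m=1}^{r_p}\deg_{\sigma_p\lambda}\bigl(w_{p,m-1}\xleftarrow{\beta_{p,m}}w_{p,m}\bigr).
\]
\end{defi}

\begin{rem}
In \cite{LNNS}, $r_p$ is written $t_p$, and $\wt(\teta)$ is written $\wt(\mathrm{pr}(\teta))$, where $\mathrm{pr}(\teta)$ is the pseudo-quantum LS path underlying $\teta$. The condition $r_p\ge1$ for $p\ge1$, which excludes redundant division points, is implicit there.
\end{rem}

\subsection{Formulas for $E_\mu(q,t)$ and $P_\lambda(q,t)$}

We normalize $E_\mu=E_\mu(q,t)$ and $P_\lambda=P_\lambda(q,t)$ so that the coefficients of $e^\mu$ and $e^\lambda$, respectively, are equal to $1$.

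\begin{theo}[{\cite[Theorem~2.3.1]{LNNS}}]\label{thm:main}
With the notation above, we have
\begin{enumerate}
\item
\[
E_\mu(q,t)=\sum_{\teta\in\PQLS^\mu(\lambda)}t^{\half(\ell(v(\mu)\lons)-\ell(\ed(\teta)))}\,e^{\wt(\teta)}\,\mathcal{R}(\teta);
\]
\item
\[
P_\lambda(q,t)=\sum_{w\in W^S}\ \sum_{\teta\in w(\PQLS^\lambda(\lambda))}t^{\half(\ell(w\lons)-\ell(\ed(\teta)))}\,e^{\wt(\teta)}\,\mathcal{R}(\teta).
\]
\end{enumerate}
\end{theo}

\begin{ex}
In type $A_1$, take $\lambda=\alpha_1$. For each $w\in\{e,s_1\}$, the set $w(\PQLS^\lambda(\lambda))$ consists of $((w);0,1)$, of weight $w\lambda$, and $((w),(w\xleftarrow{\alpha_1}ws_1);0,\half,1)$, of weight $0$. The edge has $z=qt$; it is a quantum edge for $w=e$, and a Bruhat edge for $w=s_1$. This gives
\[
E_\lambda=e^{\lambda}+\frac{q(1-t)}{1-qt},\qquad
P_\lambda=e^{\lambda}+e^{-\lambda}+\frac{(1+q)(1-t)}{1-qt}.
\]
\end{ex}

\section{Path sums as eigenfunctions}\label{sec:proof}

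\subsection{Cherednik operators}

Let $\Delta_\aff:=\Delta+\BZ\delta$ be the set of real affine roots, with positive part $\Delta_\aff^+$. Its simple roots are $\alpha_i$, $i\in I_\aff:=I\sqcup\{0\}$, where $\alpha_0=\delta-\theta$ and $\theta$ is the highest root. For $a=\alpha+n\delta\in\Delta_\aff$, we set $\overline{a}:=\alpha$, $a^\vee:=\alpha^\vee$, and $\sgn(a):=\pm1$ according as $\alpha\in\Delta^\pm$. Thus $\sgn(a)$ is the sign of the \emph{finite part} of $a$.

The affine Weyl group $W_\aff=\langle s_i\mid i\in I_\aff\rangle=\{w\tau_\xi\mid w\in W,\ \xi\in Q^\vee\}$ acts on $\BQ P\oplus\BQ\delta$ by
\[
s_a\nu=\nu-\pair{\nu}{a^\vee}a,\qquad \tau_\xi\nu=\nu-\pair{\nu}{\xi}\delta,
\]
where $\pair{\delta}{\cdot}=0$. In particular, $s_{\alpha+n\delta}=s_\alpha\tau_{n\alpha^\vee}$. Let $\Inv(x):=\{a\in\Delta_\aff^+\mid xa\notin\Delta_\aff^+\}$. If $x=w\tau_\xi$ and $\alpha\in\Delta^+$, then the elements of $\Inv(x)$ with finite part $\pm\alpha$ are
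\begin{equation}\label{eq:inv}
\alpha+n\delta\quad(0\le n<k)\qquad\text{and}\qquad-\alpha+n\delta\quad(1\le n\le-k),
\end{equation}
where $k=\pair{\alpha}{\xi}$ if $w\alpha\in\Delta^+$, and $k=\pair{\alpha}{\xi}+1$ if $w\alpha\in\Delta^-$.

We fix a positive integer $D$ divisible by all the nonzero integers $\pair{\lambda}{\beta^\vee}$, $\beta\in\Delta$. Let $\BK:=\BQ(t^{\half})((q^{1/D}))$, a field of Laurent series containing $\BQ(q,t)$. We work in the group algebra $\BK[\frac1DP]$, with the convention $e^{\nu+r\delta}=q^re^\nu$ for $r\in\frac1D\BZ$.

For $m\in\BQ$, let $n^+(m)$ be the least integer $\ge m$, and $n^-(m)$ the least integer $>m$. For $i\in I_\aff$, we define $\BK$-linear operators $T_i^\pm$ on $\BK[\frac1DP]$ by
\begin{equation}\label{eq:T}
T_i^\pm e^\nu:=\Bigl(t^{\half}+\kappa\,\frac{1-e^{n^\pm(m)\alpha_i}}{1-e^{\alpha_i}}\Bigr)e^{s_i\nu},\qquad\text{where } m=\pair{\nu}{\alpha_i^\vee};
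\end{equation}
in these superscripts we identify $\pm1$ with $\pm$. Directly from the definition,
\begin{equation}\label{eq:jump}
(T_i^--T_i^+)e^\nu=
\begin{cases}
\kappa e^\nu&\text{if }\pair{\nu}{\alpha_i^\vee}\in\BZ,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

On $\BK[P]$, the operator $T_i^+$ is the usual Demazure-Lusztig operator
\[
T_i=t^{\half}s_i+(t^{\half}-t^{-\half})(1-e^{\alpha_i})^{-1}(1-s_i).
\]
For $y\in W_\aff$, let $T_y$ be the product of the $T_i$ along a reduced expression for $y$. The Cherednik operator attached to a dominant $\xi\in Q^\vee$ is $Y^\xi:=T_{\tau_\xi}$. The following two standard facts are all that we use about Macdonald polynomials.

\begin{pro}[{\cite[\S5.2 and \S5.7]{M}; see also \cite[\S2]{OS}}]\label{pro:input}
\mbox{}
\begin{enumerate}
\item The $E_\nu$, $\nu\in P$, form a basis of $\BK[P]$. Each $E_\nu$ is an eigenfunction of each $Y^\xi$, with eigenvalue $q^{-\pair{\nu}{\xi}}$ times a power of $t$.
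\item We have $P_\lambda=\sum_{w\in W^S}t^{\half\ell(w)}\,T_wE_\lambda$.
\end{enumerate}
\end{pro}

\subsection{Families of type $(c,u)$}

\begin{defi}
Let $c\in\frac1D\BZ$ and $u\in W$. A family $F=(F_x)_{x\in W_\aff}$ of elements of $\BK[\frac1DP]$ has \emph{type} $(c,u)$ if, for all $x\in W_\aff$, $\xi\in Q^\vee$, and $i\in I_\aff$,
\begin{enumerate}
\item[(a)] $F_x\in e^{cx\lambda}\,\BK[P]$;
\item[(b)] $F_{x\tau_\xi}=q^{-c\pair{\lambda}{\xi}}t^{-\pair{\rho}{\xi}}F_x$;
\item[(c)] $T_i^{\ve}F_x=F_{s_ix}$, where $\ve=\sgn(ux^{-1}\alpha_i)$.
\end{enumerate}
\end{defi}

In our application, $F_w$ for $w\in W$ will be a sum over the final portions of paths which start from $w$ at time $1-c$. By (a), every monomial $e^\nu$ occurring in $F_x$ satisfies
\begin{equation}\label{eq:cong}
\pair{\nu}{\alpha_i^\vee}\in c\pair{\lambda}{\gamma^\vee}+\BZ,\qquad\text{where }\gamma:=\overline{x^{-1}\alpha_i}.
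\end{equation}

We need one initial family, and two ways of changing the type. The initial family is given by the semi-infinite length $\sil(w\tau_\xi):=\ell(w)+2\pair{\rho}{\xi}$. The next lemma restates a well-known property of this function (cf.\ \cite{Lu,INS}).

\begin{lemm}\label{lem:start}
The family $F^0_x:=t^{-\half\sil(x)}$ has type $(0,u_0)$.
\end{lemm}

\begin{proof}
Conditions (a) and (b) are clear. The signs of the roots in \eqref{eq:inv} add up to $k$, so $\sil(x)=\sum_{a\in\Inv(x)}\sgn(a)$. The set $\Inv(s_ix)$ is obtained from $\Inv(x)$ by adding $x^{-1}\alpha_i$ or by removing $-x^{-1}\alpha_i$. In both cases,
\[
\sil(s_ix)-\sil(x)=\sgn(x^{-1}\alpha_i)=-\sgn(\lon x^{-1}\alpha_i).
\]
Since $T_i^\pm1=t^{\pm\half}$, this is (c).
\end{proof}

The first operation extends the paths by a straight segment: we set $(XF)_x:=e^{x\lambda/D}F_x$.

\begin{lemm}\label{lem:slide}
If $F$ has type $(c,u_0)$, then $XF$ has type $(c+\frac1D,u_M)$.
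\end{lemm}

\begin{proof}
Condition (a) is clear, and (b) follows from $x\tau_\xi\lambda=x\lambda-\pair{\lambda}{\xi}\delta$. For (c), fix $i$ and $x$, and take $\gamma$ as in \eqref{eq:cong}. Set $h:=\pair{\lambda}{\gamma^\vee}=\pair{x\lambda}{\alpha_i^\vee}$, $\ve:=\sgn(\lon\gamma)$, and $\ve':=\sgn(\lons\gamma)$. We claim that
\begin{equation}\label{eq:round}
n^{\ve'}(m+h/D)=n^{\ve}(m)\qquad\text{for all }m\in ch+\BZ.
\end{equation}
If $h=0$, then $\gamma$ is a root of $W_S$, so $\ve'=\ve$ and the claim holds. Suppose that $h\ne0$. As $h$ divides $D$, the lattice $\frac hD\BZ$ contains $\BZ$, and $m$, $m+h/D$ are adjacent points of it. Hence no integer lies strictly between them. Since $(\ve,\ve')=(-,+)$ for $h>0$ and $(\ve,\ve')=(+,-)$ for $h<0$, the claim follows.

Now \eqref{eq:T}, \eqref{eq:cong}, and \eqref{eq:round} give $T_i^{\ve'}(e^{x\lambda/D}F_x)=e^{s_ix\lambda/D}\,T_i^{\ve}F_x=(XF)_{s_ix}$.
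\end{proof}

The second operation crosses a wall, and allows the paths to use one more edge. Let $c>0$, $1\le j\le M$, and $\beta:=\beta_j$, and let $F$ have type $(c,u_j)$. If $c\pair{\lambda}{\beta^\vee}\notin\BZ$, we set $R_{c,j}F:=F$. Otherwise, we set
\begin{equation}\label{eq:R}
(R_{c,j}F)_x:=F_x+\kappa\sum_{a\in A(x)}F_{s_ax},\qquad\text{where }A(x):=\Delta_\aff^+\cap(-x\beta+\BZ\delta).
\end{equation}
To evaluate this sum, write $x=w\tau_\xi$. The elements of $A(x)$ are the roots $a=-w\beta+n\delta$, with $n\ge0$ if $w\beta\in\Delta^-$, and $n\ge1$ if $w\beta\in\Delta^+$. We have $s_ax=ws_\beta\tau_{\xi-n\beta^\vee}$, so (b) gives
\[
F_{s_ax}=z^nF_{ws_\beta\tau_\xi},\qquad\text{where }z=q^{c\pair{\lambda}{\beta^\vee}}t^{\pair{\rho}{\beta^\vee}}.
\]
Thus the sum is $F_{ws_\beta\tau_\xi}$ times a geometric series, which converges in $\BK$ because $c\pair{\lambda}{\beta^\vee}>0$. In particular, $\BK$-linear operators may be applied to it term by term. Comparing with \eqref{eq:deg}, we obtain
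\begin{equation}\label{eq:Rfin}
(R_{c,j}F)_w=F_w+\deg_{(1-c)\lambda}\bigl(w\xleftarrow{\beta}ws_\beta\bigr)\,F_{ws_\beta}\qquad\text{for }w\in W.
\end{equation}

\begin{lemm}\label{lem:cross}
Let $c>0$ and $1\le j\le M$. If $F$ has type $(c,u_j)$, then $R_{c,j}F$ has type $(c,u_{j-1})$.
\end{lemm}

\begin{proof}
Fix $i$ and $x$, take $\gamma$ as in \eqref{eq:cong}, and set $\ve:=\sgn(u_{j-1}\gamma)$. Let $d:=\pm1$ if $\gamma=\pm\beta$, and $d:=0$ otherwise. Recall that $u_{j-1}=s_{i_j}u_j$ and $u_j\beta=\alpha_{i_j}$. Hence $\sgn(u_j\gamma)=\ve$ if $d=0$, while $\sgn(u_j\gamma)=d=-\ve$ if $d\ne0$. Condition (c) for $F$, together with \eqref{eq:jump} and \eqref{eq:cong}, therefore gives
\begin{equation}\label{eq:first}
T_i^{\ve}F_x=
\begin{cases}
F_{s_ix}&\text{if }c\pair{\lambda}{\beta^\vee}\notin\BZ,\\
F_{s_ix}+d\kappa F_x&\text{if }c\pair{\lambda}{\beta^\vee}\in\BZ.
\end{cases}
\end{equation}
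In the first case this proves the lemma, so assume that $c\pair{\lambda}{\beta^\vee}\in\BZ$. Then $R_{c,j}F$ satisfies (a) because $cs_ax\lambda=cx\lambda+c\pair{\lambda}{\beta^\vee}a$ for $a\in A(x)$, and it satisfies (b) because $A(x\tau_\xi)=A(x)$.

It remains to check (c). For $a\in A(x)$, the finite part of $u_j(s_ax)^{-1}\alpha_i$ is $u_js_\beta\gamma=u_{j-1}\gamma$, whose sign is $\ve$. So (c) for $F$ gives
\[
T_i^{\ve}F_{s_ax}=F_{s_is_ax}=F_{s_{a'}s_ix},\qquad\text{where }a':=s_ia.
\]
Since $s_i$ permutes $\Delta_\aff^+\setminus\{\alpha_i\}$, it maps $A(x)\setminus\{\alpha_i\}$ bijectively onto $A(s_ix)\setminus\{\alpha_i\}$. Moreover, $\alpha_i\in A(x)$ if and only if $d=-1$, and $\alpha_i\in A(s_ix)$ if and only if $d=1$. In either case, the root $\alpha_i$ contributes the term $F_{s_is_ix}=F_x$. Hence
\begin{equation}\label{eq:second}
T_i^{\ve}\sum_{a\in A(x)}F_{s_ax}=\sum_{a\in A(s_ix)}F_{s_as_ix}\ -\ dF_x.
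\end{equation}
Adding $\kappa$ times \eqref{eq:second} to \eqref{eq:first}, we get $T_i^{\ve}(R_{c,j}F)_x=(R_{c,j}F)_{s_ix}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $u:=u_K=v(\mu)\lons$ and $\mathbf{R}_c:=R_{c,1}R_{c,2}\cdots R_{c,M}$, and set
\begin{equation}\label{eq:G}
G:=(R_{1,K+1}\cdots R_{1,M})\,X\,\mathbf{R}_{\frac{D-1}{D}}\,X\cdots X\,\mathbf{R}_{\frac1D}\,X\,F^0,
\end{equation}
where $X$ occurs $D$ times. Reading this product from right to left, we see from Lemmas~\ref{lem:start}, \ref{lem:slide}, and~\ref{lem:cross} that $G$ has type $(1,u)$. Reading it from left to right, we obtain the path sums.

\begin{lemm}\label{lem:expand}
For every $w\in W$, we have
\begin{equation}\label{eq:expand}
G_{wu}=\sum_{\teta\in w(\PQLS^\mu(\lambda))}t^{-\half\ell(\ed(\teta))}\,e^{\wt(\teta)}\,\mathcal{R}(\teta).
\end{equation}
Moreover, the coefficient of $e^\mu$ in $G_u$ is $t^{-\half\ell(u)}$.
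\end{lemm}

\begin{proof}
We expand \eqref{eq:G} from the left, starting at the vertex $wu$ at time $b=0$. Let $w'$ denote the current vertex. A factor $X$ contributes $e^{w'\lambda/D}$, and advances the time by $1/D$. By \eqref{eq:Rfin}, a factor $R_{1-b,j}$ lets us either stay at $w'$ or, if $b\pair{\lambda}{\beta_j^\vee}\in\BZ$, move to $w's_{\beta_j}$; the move contributes $\deg_{b\lambda}(w'\xleftarrow{\beta_j}w's_{\beta_j})$. Finally, $F^0$ contributes $t^{-\half\ell(w')}$.

Grouping the moves by their times, we see that the terms correspond exactly to the pairs in Definition~\ref{def:pair} with all $\sigma_p\in\frac1D\BZ$. By (ii), (iii), and the choice of $D$, every pair has this property. This proves \eqref{eq:expand}.

Next, we observe that $s_{\beta_{j_1}}\cdots s_{\beta_{j_r}}\notin W_S$ whenever $r\ge1$ and $j_1<\cdots<j_r\le M$. Indeed, $\lon s_{\beta_{j_1}}\cdots s_{\beta_{j_r}}$ is obtained from $s_{i_1}\cdots s_{i_N}$ by deleting the letters in positions $j_1,\dots,j_r$. So it equals $v\lons$ with $\ell(v)<M$, whereas the shortest element of $\lon W_S$ has length $M$. Consequently, $w_{p,r_p}\lambda\ne w_{p,0}\lambda$ whenever $r_p\ge1$.

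Now let $\teta\in\PQLS^\mu(\lambda)$ have weight $\mu$. Since $\mu$ is an extreme point of the convex hull of $W\lambda$, all the $w_{p,r_p}\lambda$ are equal to $\mu=w_{0,0}\lambda$. Hence $\teta$ has no edges, that is, $\teta=((u);0,1)$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $G$ has type $(1,u)$, every $G_x$ lies in $\BK[P]$, where $T_i^+=T_i$. Let $y$ be either an element of $W$ or a translation $\tau_\xi$ with $\xi\in Q^\vee$ dominant. By \eqref{eq:inv}, all the roots in $\Inv(y)$ have sign $+1$. If $y=s_{k_l}\cdots s_{k_1}$ is a reduced expression, these roots are $s_{k_1}\cdots s_{k_{n-1}}\alpha_{k_n}$ for $1\le n\le l$. Applying (c) with $i=k_n$ and $x=s_{k_{n-1}}\cdots s_{k_1}u$, for $n=1,\dots,l$ in turn, we obtain
\begin{equation}\label{eq:Ty}
T_yG_u=G_{yu}.
\end{equation}

(1) Take $y=\tau_\xi$. Since $\tau_\xi u=u\tau_{u^{-1}\xi}$ and $u\lambda=\mu$, it follows from \eqref{eq:Ty} and (b) that
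\[
Y^\xi G_u=q^{-\pair{\mu}{\xi}}t^{-\pair{u\rho}{\xi}}G_u\qquad\text{for all dominant }\xi\in Q^\vee.
\]
By Proposition~\ref{pro:input}\,(1), any $E_\nu$ occurring in the expansion of $G_u$ satisfies $\pair{\nu}{\xi}=\pair{\mu}{\xi}$ for all such $\xi$, and so $\nu=\mu$. Comparing the coefficients of $e^\mu$ by means of Lemma~\ref{lem:expand}, we find that $E_\mu=t^{\half\ell(u)}G_u$. By \eqref{eq:expand}, this is part (1).

(2) Take $\mu=\lambda$, so that $u=\lons$. For $w\in W^S$, we have $\ell(wu)=\ell(w)+\ell(u)$. Hence Proposition~\ref{pro:input}\,(2), part (1), and \eqref{eq:Ty} give
\[
P_\lambda=\sum_{w\in W^S}t^{\half(\ell(w)+\ell(u))}\,T_wG_u=\sum_{w\in W^S}t^{\half\ell(w\lons)}\,G_{wu}.
\]
By \eqref{eq:expand}, this is part (2).
\end{proof}

\end{document}
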